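\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sh}{sh}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
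\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Modular Yangians of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the center of the Yangian of an arbitrary simple Lie algebra over a field of arbitrary positive characteristic $p$. It is a polynomial algebra with explicit generators, and it equals the $p$-center whenever $p$ divides neither the lacing number nor the determinant of the Cartan matrix. The same description holds for all shifted Yangians. In type $C$ we prove a conjecture of Chang, Hu and Hu on the $p$-th powers of root vectors.
\end{abstract}
\maketitle

\section{Introduction}
The Yangian of a simple Lie algebra $\fg$ is a filtered deformation of the enveloping algebra $U(\fg[t])$. In every type it can be described by Drinfeld's current generators \cite{D88}. In the orthogonal and symplectic types it is also a tensor factor of an \emph{extended Yangian}, defined by an RTT relation \cite{AMR06,JLM18}. In characteristic zero the Yangian has trivial center. In characteristic $p$ the algebra $U(\fg[t])$ has a large center, and one asks whether this center survives the deformation.

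Brundan and Topley \cite{BT18} answered this question for $\mathfrak{gl}_n$, including the dominantly shifted Yangians, by constructing a \emph{$p$-center}. Chang and Hu \cite{CH25} treated types $B$ and $D$ for $p>3$. Their method uses the Gauss decomposition and permutations of the RTT generators, and they left type $C$ open because of the long roots. Chang, Hu and Hu \cite{CHH26a} deduced that the $p$-th powers of the Lyndon root vectors are central in types $A$, $B$ and $D$ for $p>3$, and conjectured the same in type $C$. In \cite{CHH26b} they studied a divided power form over $\ZZ[\frac12]$ in the classical types. We know of no earlier description of the center in type $C$ or in an exceptional type.

In this paper we remove the restrictions on both the type and the characteristic. We construct a $\ZZ$-form of the Yangian, without divided powers, and prove a PBW theorem for it (Theorem \ref{PBW}). Let $Y_\kk$ be its reduction to a field $\kk$ of characteristic $p$. For $p>3$ this is the algebra given by Drinfeld's relations over $\kk$ (Appendix \ref{app}). For odd $p$ in types $B$, $C$, $D$ it agrees with the RTT definition. Our main result, Theorem \ref{main}, gives free generators of $Z(Y_\kk)$ for every $\fg$ and every $p$, and shows that
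\[
\gr Z(Y_\kk)=Z(\gr Y_\kk)
\]
and that $Y_\kk$ is free over its center. The center is the $p$-center if $p$ divides neither the lacing number nor the determinant of the Cartan matrix. At the remaining primes we construct the additional central elements. As consequences, we obtain the centers of the extended orthogonal and symplectic Yangians for all odd $p$ (Theorem \ref{extended}) and the conjecture of \cite{CHH26a} (Corollary \ref{conj}). Theorem \ref{shifted} extends the result to all shifted Yangians, with no dominance assumption.

The method is to produce central elements from obvious ones by automorphisms, as De Concini--Kac and Beck--Kac do for quantum groups at roots of unity \cite{DK90,BK96}. Our $\ZZ$-form is stable under the adjoint action of the Kostant form, so the $p$-th power of any root vector of $\fg$ is central modulo $p$. We then apply automorphisms which multiply a positive current by a power series and the corresponding negative current by its inverse. They are built from the shift operators of \cite{GTL13}. For $\mathfrak{sl}_2$ such automorphisms are used in \cite[Section 2.3]{CHH26b}, where they are attributed to Zhang. The main work is to show that they preserve the $\ZZ$-form locally at every prime. Both this and the PBW theorem rest on two lemmas about lattices in $\fg$, the first of which adapts the proof of Serre's theorem. The passage from the associated graded algebra to the center follows \cite{BT18}.

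\medskip
\emph{Throughout, $\kk$ is a field of arbitrary characteristic $p>0$, and $\cO:=\ZZ_{(p)}$.}

\section{The current Lie algebra and its center}
\subsection{Two lattices}
Let $\fg$ be a split simple Lie algebra over $\QQ$, with roots $\Phi$, simple roots $\{\alpha_i\}_{i\in I}$, root lattice $Q$ and Weyl group $W$. Normalize the invariant form so that $d_\alpha:=(\alpha,\alpha)/2$ equals $1$ for short roots. Put $d_i:=d_{\alpha_i}$ and $a_{ij}:=(\alpha_i,\alpha_j)/d_i$. The \emph{lacing number} is $d:=\max d_\alpha$.

Let $\fg_\ZZ$ be the span of a Chevalley basis $\{E_\alpha,H_i\}$, and write $E_i:=E_{\alpha_i}$ and $F_i:=E_{-\alpha_i}$. The Kostant form $U_\ZZ$ is generated by its subrings $U^+$ and $U^-$, which are generated by the divided powers $E_i^{(n)}$ and $F_i^{(n)}$ respectively. It contains every $E_\alpha^{(n)}$. Set
\[
X_\alpha:=d_\alpha E_\alpha,\qquad K_\lambda:=\sum_i m_id_iH_i\quad\text{for }\lambda=\sum_i m_i\alpha_i\in Q,
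\]
and let $\fa\subseteq\fg_\ZZ$ be the span of these elements. We have
\begin{equation}\label{brackets}
[K_\lambda,X_\alpha]=(\lambda,\alpha)X_\alpha,\qquad [E_\alpha,K_\lambda]=-\la\lambda,\alpha^\vee\ra X_\alpha,\qquad [E_\alpha,X_{-\alpha}]=K_\alpha .
\end{equation}
The lattice $\fa$ is dual, under the invariant form, to the Chevalley lattice of adjoint type. Hence it is $U_\ZZ$-stable, and in particular it is a Lie ring. If $p\ne d$, then $\fa_\kk:=\fa\otimes\kk$ equals $\fg_\ZZ\otimes\kk$.

By a \emph{module} we mean a $U_\ZZ$-subquotient of a locally finite $\fg$-module with weights in $Q$. A module is the direct sum of its weight spaces, and $\dot s_i:=\exp(E_i)\exp(-F_i)\exp(E_i)$ permutes these according to $s_i$. Recall from \cite[Section 18.3]{Hum72} the following fact.
\begin{itemize}
\item[(W)] Every nonzero element of $Q$ is $W$-conjugate to a positive multiple of a simple root, or to an element having both a positive and a negative coefficient.
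\end{itemize}
In the next two lemmas $\fb$ is either $\fa$ or $\fg_\ZZ$, and $\fb^\circ$ is the sum of its weight spaces of weights $0$ and $\pm\alpha_i$ $(i\in I)$.

\begin{Lemma}\label{lemA}
Let $M$ be a module and $\psi:\fb^\circ\to M$ an additive map preserving weights. Suppose that, for all $i,j,n$, the map $\psi$ commutes with $E_j^{(n)}$ on vectors of weights $0,\alpha_j,-\alpha_i$, and with $F_j^{(n)}$ on vectors of weights $0,-\alpha_j,\alpha_i$. Then $\psi$ extends uniquely to a $U_\ZZ$-homomorphism $\fb\to M$.
\end{Lemma}
\begin{proof}
Let $\Gamma=\Gamma^-\oplus\Gamma^0\oplus\Gamma^+\subseteq\fb\oplus M$ be the graph of $\psi$, decomposed by the sign of the weight. By hypothesis $U^\pm\Gamma=\Gamma+U^\pm\Gamma^\pm$. Kostant's commutation formula gives
\[
F_j^{(n)}U^+\Gamma^+\subseteq\sum_m U^+F_j^{(m)}\Gamma^+\subseteq U^+\Gamma,
\]
and similarly with the signs reversed. So $N:=U^-\Gamma^-+\Gamma^0+U^+\Gamma^+$ is the submodule generated by $\Gamma$. It has no weight with coefficients of both signs, and $N_0=\Gamma^0$. Moreover $N_{n\alpha_i}=E_i^{(n-1)}\Gamma_{\alpha_i}$ is $\Gamma_{\alpha_i}$ for $n=1$ and is zero for $n>1$. By (W), the projection $N\to\fb$ is bijective on every weight space. Thus $N$ is the graph of the required extension.
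\end{proof}

\begin{Lemma}\label{lemB}
The $U_\ZZ$-module $\fb\otimes\fa$ is generated by $\fb^\circ\otimes\fa^\circ$.
\end{Lemma}
\begin{proof}
Let $N$ be the submodule in question. Applying the $\dot s_i$, we see that $\fb\otimes\fa_0\subseteq N$. Applying $E_\alpha$ and using \eqref{brackets}, we get $\la\lambda,\alpha^\vee\ra\,\fb\otimes X_\alpha\subseteq N$ for all $\lambda\in Q$. This gives $\fb\otimes X_\alpha\subseteq N$ unless $\alpha$ is a short root in type $B_n$ $(n\ge1)$.

In that case we may assume $\alpha=\alpha_n=\varepsilon_n$, in the usual coordinates. Under the stabilizer of $\varepsilon_n$ in $W$, each root is conjugate to some $\pm\alpha_i$ or to $-\varepsilon_{n-1}$. It remains to note that
\[
\fb_{-\varepsilon_{n-1}}\otimes X_{\alpha_n}=F_{n-1}(\fb_{-\alpha_n}\otimes X_{\alpha_n})\subseteq N.\qedhere
\]
\end{proof}

\subsection{The center}
The invariant-theoretic argument below is that of \cite[Lemma 3.2]{BT18}, written for an arbitrary Lie algebra.

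\begin{Lemma}\label{criterion}
Let $\fq$ be a Lie algebra over $\kk$ with basis $y_1,\dots,y_m$, such that $y_{l+1},\dots,y_m$ span its center. Let $A$ be an algebra with a filtration indexed by $\NN$, or by $\NN^2$ ordered lexicographically, such that $\gr A=U(\fq[t])$ with all $y_at^r$ homogeneous. Suppose that, for all $a$ and $r\ge0$, there is $z_{a,r}\in Z(A)$ whose leading term lies in
\[
\kk^\times(y_at^r)^p+\fq[t]\quad(a\le l),\qquad\qquad \kk^\times y_at^r\quad(a>l).
\]
Then the $z_{a,r}$ freely generate $Z(A)$, and $\gr Z(A)=Z(\gr A)$. Moreover, $A$ is free over $Z(A)$ on the ordered monomials, with exponents less than $p$, in any lifts of the $y_at^r$ with $a\le l$.
\end{Lemma}
\begin{proof}
Let $f\in S(\fq[t])$ be $\fq[t]$-invariant, and let $s$ exceed every exponent of $t$ occurring in $f$. For $y\in\fq$ we have
\[
0=\ad(yt^s)f=\sum_{r}\sum_a\frac{\partial f}{\partial(y_at^r)}\,[y,y_a]t^{r+s}.
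\]
The variables $y_bt^{r+s}$ do not occur in $f$. So for each $r$ the tensor $\sum_a\partial f/\partial(y_at^r)\otimes y_a$ is killed by every $1\otimes\ad y$. Hence $\partial f/\partial(y_at^r)=0$ for $a\le l$. This means that $f$ is a polynomial in the $(y_at^r)^p$ with $a\le l$ and the $y_at^r$ with $a>l$.

Up to scalars, these elements are the symbols of the $\gr z_{a,r}$ for the standard filtration of $U(\fq[t])$. They are algebraically independent, and $S(\fq[t])$ is free over the algebra they generate, on the stated monomials. By induction on the degree, these assertions lift first to $U(\fq[t])$ and then to $A$.
\end{proof}

Let $\fr\subseteq Q/pQ$ be the radical of the form $(\,,)$ modulo $p$, and put
\[
p_\alpha:=1\ \text{ if }p\mid d_\alpha,\qquad p_\alpha:=p\ \text{ otherwise}.
\]
If $p\mid d_\alpha$, then $[X_\alpha,\fa]\subseteq p\fa$. Otherwise $[X_\alpha,X_{-\alpha}]=d_\alpha K_\alpha$ is nonzero in $\fa_\kk$. Therefore
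\begin{equation}\label{centera}
Z(\fa_\kk)=\operatorname{span}\{X_\alpha,\ K_\lambda;\ p_\alpha=1,\ \lambda\in\fr\}.
\end{equation}
Note that $\fr=0$ if and only if $p\nmid d\cdot\det(a_{ij})$.

\section{Modular Yangians}
\subsection{Drinfeld generators}
Fix a total order on $I$. Set $c_{ii}:=d_i$, and set $c_{ij}:=(\alpha_i,\alpha_j)$ and $c_{ji}:=0$ for $i<j$. Then $c_{ij}+c_{ji}=(\alpha_i,\alpha_j)$, and $c_{ij}$ is divisible by both $d_i$ and $d_j$. Put
\[
g_{ij}(w):=\frac{w+c_{ji}}{w-c_{ij}}=1+\frac{(\alpha_i,\alpha_j)}{w-c_{ij}} .
\]
The Yangian $Y_\QQ$ has generators $e_{i,r},f_{i,r},\xi_{i,r}$ $(i\in I,\ r\ge0)$. For a polynomial $P=\sum P_rz^r$ we write $e_i\la P\ra:=\sum P_re_{i,r}$, and likewise for $f_i$ and $\xi_i$. Expanding in powers of $u^{-1}$, we set
\[
e_i(u):=e_i\la(u-z)^{-1}\ra,\quad f_i(u):=f_i\la(u-z)^{-1}\ra,\quad \xi_i(u):=1+\xi_i\la(u-z)^{-1}\ra.
\]
The defining relations are
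\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\label{Y1}\\
[e_i\la P\ra,f_j\la P'\ra]=\delta_{ij}d_i\,\xi_i\la PP'\ra,\label{Y2}\\
\xi_i(u)\,e_j\la P\ra=e_j\la g_{ij}(u-z)P\ra\,\xi_i(u),\label{Y3}\\
[e_i\la zP\ra,e_j\la P'\ra]-[e_i\la P\ra,e_j\la zP'\ra]=c_{ij}e_i\la P\ra e_j\la P'\ra+c_{ji}e_j\la P'\ra e_i\la P\ra,\label{Y4}\\
\operatorname{Sym}_{r_1,\dots,r_m}[e_{i,r_1},[\dots[e_{i,r_m},e_{j,s}]\dots]]=0\qquad(i\ne j,\ m=1-a_{ij}),\label{Y5}
\end{gather}
together with their images under the anti-automorphism $\tau$ which exchanges $e_{i,r}$ with $f_{i,r}$ and fixes $\xi_{i,r}$.

This is Drinfeld's presentation with the denominators $2$ removed. Indeed, let $x^\pm_{i,r},\kappa_{i,r}$ be the usual generators, normalized as in \cite{GTL13} with $\hbar=1$. Since the Dynkin diagram is a tree, there are $\eta_i\in\frac12\ZZ$ with $\eta_i-\eta_j=(\alpha_i,\alpha_j)/2$ for adjacent $i<j$. The change of generators is
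\begin{equation}\label{change}
e_i\la P\ra=d_ix_i^+\la P(z+\eta_i)\ra,\quad f_i\la P\ra=x_i^-\la P(z+\eta_i)\ra,\quad \xi_i\la P\ra=\kappa_i\la P(z+\eta_i)\ra .
\end{equation}

Filter $Y_\QQ$ by giving $e_{i,r},f_{i,r},\xi_{i,r}$ degree $r$. We use the PBW theorem in characteristic zero in the following form \cite{Lev93}, \cite[Section 2.5]{GTL13}, \cite[Appendix B]{FT19}. There is an isomorphism $\gr Y_\QQ\cong U(\fg[t])$ which sends these generators to $X_{\alpha_i}t^r$, $X_{-\alpha_i}t^r$, $K_{\alpha_i}t^r$. The subalgebra $Y^+_\QQ$ generated by the $e_{i,r}$ has defining relations \eqref{Y4} and \eqref{Y5}, and $\gr Y^+_\QQ=U(\mathfrak n^+[t])$, where $\mathfrak n^+$ is spanned by the positive root vectors. We put $Y_\QQ^-:=\tau(Y_\QQ^+)$.

We regard $\fg$ as a subspace of $Y_\QQ$, so that $E_i=e_{i,0}/d_i$ and $F_i=f_{i,0}/d_i$. The adjoint action is locally finite and is denoted by a dot.

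\begin{Lemma}\label{formulas}
For $n\ge1$ we have
\begin{align}
E_j^{(n)}\cdot e_j(u)&=(-1)^ne_j(u)^{n+1},\label{Ee}\\
E_j^{(n)}\cdot\xi_i(u)&=\binom{-a_{ji}}{n}e_j(u-c_{ij})^n\,\xi_i(u),\label{Exi}\\
E_j\cdot f_i(u)=\delta_{ij}(\xi_i(u)-1),&\qquad E_i^{(n+1)}\cdot f_i(u)=(-1)^ne_i(u-d_i)^n\,\xi_i(u).\label{Ef}
\end{align}
The action of $F_j^{(n)}$ is obtained by applying $\tau$.
\end{Lemma}
\begin{proof}
A special case of \eqref{Y4} is
\begin{equation}\label{jordan}
[e_j\la zP\ra,e_j\la P\ra]=d_j\,e_j\la P\ra^2 .
\end{equation}
For $P=(u-z)^{-1}$ this gives $E_j\cdot e_j(u)=-e_j(u)^2$. Relation \eqref{Y3} with $P=1$ gives $E_j\cdot\xi_i(u)=-a_{ji}e_j(u-c_{ij})\xi_i(u)$. Now \eqref{Ee} and \eqref{Exi} follow from the Leibniz rule. Finally, \eqref{Ef} follows from \eqref{Y2} and \eqref{Exi}, because $\binom{-2}{n}=(-1)^n(n+1)$.
\end{proof}

\subsection{The PBW theorem}
Let $V_r\subseteq Y_\QQ$ be the $U_\ZZ$-submodule generated by the $e_{i,r},f_{i,r},\xi_{i,r}$ $(i\in I)$. Define $Y_\ZZ$ to be the subring generated by all the $V_r$. It is stable under $U_\ZZ$ and $\tau$. For a commutative ring $R$ put $Y_R:=Y_\ZZ\otimes R$. The \emph{modular Yangian} is $Y_\kk$.

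\begin{Theorem}\label{PBW}
For the filtration induced from $Y_\QQ$ we have $\gr Y_\ZZ=U(\fa[t])$. Hence the ordered monomials in any lifts of a homogeneous basis of $\fa[t]$ form a $\ZZ$-basis of $Y_\ZZ$, and $\gr Y_\kk=U(\fa_\kk[t])$.
\end{Theorem}
\begin{proof}
Let $\cF_m$ be the sum of the products $V_{r_1}\cdots V_{r_n}$ with $r_1+\dots+r_n\le m$, and let $A:=\bigoplus_m\cF_m/\cF_{m-1}$. Define $\psi_r:\fa^\circ\to\cF_r/\cF_{r-1}$ by
\[
X_{\alpha_i}\mapsto e_{i,r},\qquad X_{-\alpha_i}\mapsto f_{i,r},\qquad K_{\alpha_i}\mapsto\xi_{i,r}.
\]
The formulas of Lemma \ref{formulas} have integer coefficients. In the coefficient of $u^{-r-1}$, every product of two or more generators lies in $\cF_{r-1}$, and so does every term arising from a shift of $u$. Comparing the remaining terms with \eqref{brackets}, we see that Lemma \ref{lemA} applies. So $\psi_r$ extends to a $U_\ZZ$-homomorphism from $\fa$ onto the image of $V_r$.

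Consider the $U_\ZZ$-homomorphism
\[
\fa\otimes\fa\to A,\qquad x\otimes y\mapsto[\psi_r(x),\psi_s(y)]-\psi_{r+s}([x,y]).
\]
It vanishes on $\fa^\circ\otimes\fa^\circ$ by \eqref{Y1}--\eqref{Y4}. For instance, \eqref{Y4} gives $[e_{i,r},e_{j,s}]\equiv d_iE_i\cdot e_{j,r+s}$ modulo $\cF_{r+s-1}$. By Lemma \ref{lemB} the homomorphism is zero.

We therefore have a surjective ring homomorphism $U(\fa[t])\to A$. Its composite with $A\to\gr Y_\QQ=U(\fg[t])$ is the natural inclusion. So the first map is bijective and the second is injective. The latter property says that $\cF$ is the induced filtration.
\end{proof}

The proof of Lemma \ref{lemA} shows that the positive part of $\fa$ is $\sum_iU^+X_{\alpha_i}$. So for $\beta\in\Phi^+$ we can choose a lift $e_{\beta,r}\in\sum_iU^+\cdot e_{i,r}$ of $X_\beta t^r$, of weight $\beta$. The ordered monomials in these lifts form a basis of $Y^+_\ZZ:=Y_\ZZ\cap Y^+_\QQ$. With $Y_\ZZ^-:=\tau(Y_\ZZ^+)$ and $Y_\ZZ^0:=\ZZ[\xi_{i,r}]$, we obtain $Y_\ZZ=Y_\ZZ^-\otimes Y_\ZZ^0\otimes Y_\ZZ^+$.

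\begin{Remark}
The distinction between $\fa$ and $\fg_\ZZ$ matters only for $p=d$, and there it cannot be avoided by rescaling the generators. A $U_\ZZ$-stable subring containing all $e_{i,r}/d_i$ and $f_{i,r}/d_i$ contains all $\xi_{i,r}/d_i$. If $\alpha_i$ is long and adjacent to a short root $\alpha_j$, then by \eqref{Exi} the subring contains $E_j^d/d$. So it is not a deformation of $U(\fg_\ZZ[t])$.
\end{Remark}

\subsection{Automorphisms}
Let $R$ be a polynomial ring over $\cO$, let $i\in I$, and let $P\in1+vR[z][[v]]$. The assignment
\[
\sigma_i^P:\quad e_i\la P'\ra\mapsto e_i\la PP'\ra,\qquad f_i\la P'\ra\mapsto f_i\la P^{-1}P'\ra,
\]
with all other generators fixed, preserves \eqref{Y1}--\eqref{Y5}. So it defines an automorphism of $Y_{R\otimes\QQ}[[v]]$, with inverse $\sigma_i^{P^{-1}}$. We call $i$ \emph{integral} if $\sigma_i^P$ preserves $Y_R[[v]]$ for all $R$ and $P$. In that case $\sigma_i^P$ induces an automorphism modulo $p$. It therefore preserves the set of series whose coefficients are central modulo $p$.

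\begin{Lemma}\label{integralcrit}
If $[e_{i,r},Y_\cO]\subseteq d_iY_\cO$ for all $r$, then $i$ is integral. In particular, $i$ is integral if $p\nmid d_i$.
\end{Lemma}
\begin{proof}
Let $B$ be the subalgebra of those $y\in Y_\cO$ such that $\sigma_i^P(y)\in Y_R[[v]]$ for all $R$ and $P$. It contains the Drinfeld generators and is stable under $\tau$. It is stable under $E_l^{(n)}$ and $F_l^{(n)}$ for $l\ne i$, since these commute with $\sigma_i^P$. By hypothesis it is also stable under $E_i$, because
\[
\sigma_i^P(E_i\cdot y)=d_i^{-1}[e_i\la P\ra,\sigma_i^P(y)].
\]
By Theorem \ref{PBW}, it suffices to show that $B$ contains a lift of $X_\beta t^r$ for all $\beta\in\Phi^+$ and $r\ge0$.

We use induction on the height of $\beta$, and may assume that $\beta$ is not simple. If $\la\beta,\alpha_l^\vee\ra>0$ for some $l\ne i$, apply $\dot s_l$ to a lift of $X_{s_l\beta}t^r$. Otherwise $\la\beta,\alpha_i^\vee\ra>0$. Inspection of the root strings in rank two then gives $E_i\cdot X_{\beta-\alpha_i}=\pm X_\beta$, with one exception. In type $G_2$, with $\alpha_i$ short, $\alpha_l$ long and $\beta=\alpha_l+2\alpha_i$, we get $\pm2X_\beta$. This completes the induction except for that root when $p=2$.

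In this last case $E_i^{(2)}\cdot e_{l,r}$ lifts a unit multiple of $X_\beta t^r$. So it is enough to show that
\begin{equation}\label{G2}
(\ad e_i\la P\ra)^2e_l\la P'\ra\in2Y_R\qquad\text{for all }P,P'\in R[z].
\end{equation}
This holds for $P=1$. Put $x=e_i\la P\ra$, $x'=e_i\la(z+\nu)P\ra$, $y=e_l\la P'\ra$ and $b=(\alpha_i,\alpha_l)$, where $\nu\in R$. Let $T$ be the operator $e_l\la P'\ra\mapsto e_l\la(z+\nu-c_{li})P'\ra$. By \eqref{Y4} and \eqref{jordan} we have $[x',y]=[x,Ty]+bxy$ and $[x',x]=x^2$. It follows that
\[
(\ad x')^2y=(\ad x)^2(T^2y-Ty)+2(b+1)x[x,Ty]+b(b+1)x^2y .
\]
Thus \eqref{G2} passes from $P$ to $(z+\nu)P$, and it holds for $P=\prod_a(z+\nu_a)$ with indeterminates $\nu_a$. The non-leading coefficients of this polynomial are algebraically independent modulo $2$, and the left side of \eqref{G2} is a quadratic form in $P$. Hence \eqref{G2} holds for every $P$.
\end{proof}

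Suppose that $p\nmid d_j$. The element $e_{j,0}^p$ is central modulo $p$, since $(\ad e_{j,0})^p=p!\,d_j^pE_j^{(p)}$. Apply $\sigma_j^{1+vP}$ and take the coefficient of $v^p$. We find that $e_j\la P\ra^p$ is central modulo $p$ for all $P\in R[z]$. In particular,
\begin{equation}\label{shortcentral}
\text{the coefficients of $e_j(u)^p$ and $f_j(u)^p$ are central modulo $p$ if $p\nmid d_j$.}
\end{equation}

\begin{Lemma}\label{long}
If $p\mid d_i$, then $e_{i,r}$, $f_{i,r}$ and $\xi_{i,r}$ are central modulo $p$.
\end{Lemma}
\begin{proof}
Here $p=d$. Call a generator long or short according to the length of its simple root. Put
\[
\cD:=\{y\in Y_\QQ;\ [y,Y_\cO]\subseteq Y_\cO\}.
\]
This is a $\tau$-stable $U_\ZZ$-submodule containing $Y_\cO$. An element $y\in Y_\cO$ is central modulo $p$ exactly when $y/p\in\cD$. Fix $r$, and assume inductively that the long generators of degree less than $r$ are central modulo $p$. Define $\chi:\fg_\ZZ^\circ\to Y_\QQ/\cD$ by
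\[
E_i\mapsto e_{i,r}/d_i,\qquad F_i\mapsto f_{i,r}/d_i,\qquad H_i\mapsto\xi_{i,r}/d_i\qquad(i\in I).
\]
We must show that $\chi=0$.

We first check the hypothesis of Lemma \ref{lemA}. By symmetry it suffices to consider $E_j^{(n)}$. If $\alpha_i$ is short, then $\chi$ kills $E_i,F_i,H_i$. It also kills $E_j\cdot H_i=-a_{ij}E_j$, because $p\mid a_{ij}$ when $\alpha_j$ is long. This settles the short generators.

If $\alpha_i$ and $\alpha_j$ are both long, divide the formulas of Lemma \ref{formulas} by $p$. The lower terms are $1/p$ times products of long generators of degree less than $r$, so they lie in $\cD$. The leading terms are the required ones.

Suppose that $\alpha_i$ is long and $\alpha_j$ is short. Then $\chi(E_j^{(n)}\cdot H_i)=0$, and we need $E_j^{(n)}\cdot\xi_{i,r}/p\in\cD$. We use \eqref{Exi}, where now $-a_{ji}\in\{0,p\}$. For $n\neq p$ the binomial coefficient is divisible by $p$. For $n=p$, the coefficient of $u^{-r-1}$ in $e_j(u-c_{ij})^p\xi_i(u)$ is central modulo $p$, by \eqref{shortcentral} and the inductive assumption. So $\chi$ extends to a $U_\ZZ$-homomorphism $\fg_\ZZ\to Y_\QQ/\cD$.

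Each $\chi(x)$ defines a derivation $Y_\cO\to Y_\QQ/Y_\cO$. We show by induction on $s$ that all these derivations kill $V_s$. If they kill $\cF_{s-1}$, the commutator defines a $U_\ZZ$-homomorphism
\[
\fg_\ZZ\otimes\fa\cong\fg_\ZZ\otimes V_s/(V_s\cap\cF_{s-1})\longrightarrow Y_\QQ/Y_\cO .
\]
By Lemma \ref{lemB}, it suffices to check that a long generator commutes modulo $p$ with every Drinfeld generator. If $\alpha_i$ is long, then $d_i$, $c_{ij}$ and $c_{ji}$ are divisible by $p$. So this is immediate from \eqref{Y1}--\eqref{Y3}, together with the congruence
\[
[e_{i,r},e_{j,s}]\equiv[e_{i,0},e_{j,r+s}]=pE_i\cdot e_{j,r+s}\equiv 0\pmod p,
\]
which follows from \eqref{Y4}, and its image under $\tau$. Hence $\chi=0$.
\end{proof}

\begin{Proposition}\label{auto}
Every $i\in I$ is integral. If $P\equiv1\pmod p$, then $\sigma_i^P$ is the identity modulo $p$.
\end{Proposition}
\begin{proof}
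The first assertion follows from Lemmas \ref{integralcrit} and \ref{long}. For the second, write $P=1+pP'$ and adjoin an indeterminate $a$ to $R$. The automorphism $\sigma_i^{1+aP'}$ of $Y_{R[a]}[[v]]$ is the identity modulo $a$. Now put $a=p$.
\end{proof}

\section{The centers of the modular Yangians}
\subsection{Off-diagonal $p$-central elements}
Let $\beta\in\Phi^+$, and write $X_\beta$ as a rational multiple of an iterated commutator of the $e_{l,0}$. Given a tuple $\mathbf P=(P_l)_{l\in I}$ in $R[z]$, let $X_\beta\la\mathbf P\ra$ be the result of replacing each $e_{l,0}$ by $e_l\la P_l\ra$.

\begin{Theorem}\label{offdiag}
The element $X_\beta\la\mathbf P\ra$ does not depend on the chosen commutator, and it lies in $Y_R^+$. Its $p_\beta$-th power is central modulo $p$.
\end{Theorem}
\begin{proof}
Put $\sigma:=\prod_l\sigma_l^{1+vP_l}$. Then $\sigma(X_\beta)$ is a polynomial in $v$ of degree at most $\hgt\beta$, and the coefficient of $v^{\hgt\beta}$ is $X_\beta\la\mathbf P\ra$. With Proposition \ref{auto}, this gives the first two assertions. The element $X_\beta^{p_\beta}$ is central modulo $p$, because $(\ad X_\beta)^{p_\beta}\in pU_\ZZ$. Hence so is each coefficient of $\sigma(X_\beta)^{p_\beta}$. The coefficient of $v^{p_\beta\hgt\beta}$ is $X_\beta\la\mathbf P\ra^{p_\beta}$.
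\end{proof}

Since $\beta$ is primitive in $Q$, some $\alpha_i$ occurs in $\beta$ with a coefficient $m$ prime to $p$. Fix such an $i$. Take $R=\cO[a]$, $P_i=1+az^r$ and $P_l=1$ for $l\ne i$, and define
\begin{equation}\label{xbeta}
x_{\beta,r}:=\text{the coefficient of $a^{p_\beta}$ in }X_\beta\la\mathbf P\ra^{p_\beta},\qquad x_{-\beta,r}:=\tau(x_{\beta,r}).
\end{equation}
These elements are central in $Y_\kk$. The coefficient of $a^n$ in $X_\beta\la\mathbf P\ra$ has degree at most $nr$, and its image in that degree is $\binom mnX_\beta t^{nr}$. These images commute. So in $\gr Y_\kk$ we have
\begin{equation}\label{grx}
\gr x_{\pm\beta,r}=\pm m\,(X_{\pm\beta}t^r)^{p_\beta},
\end{equation}
where the sign of the scalar depends on the Chevalley basis. If $m=1$, then $x_{\beta,r}$ is simply the $p_\beta$-th power of the root vector obtained from $X_\beta$ by replacing $e_{i,0}$ with $e_{i,r}$.

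\begin{Corollary}\label{conj}
Let $\fg$ be of type $C$ and let $p>3$. The $p$-th powers of the Lyndon root vectors $e_\beta(r)$ of \cite[Section 2.2]{CHH26a} are central in the modular Yangian.
\end{Corollary}
\begin{proof}
By Theorem \ref{presentation}, the Yangian of \cite{CHH26a} is $Y_\kk$. Each $e_\beta(r)$ is an iterated commutator of one generator $x^+_{i,r}$ and some generators $x_{l,0}^+$ with $l\ne i$. By \eqref{change} it is a scalar multiple of $X_\beta\la\mathbf P\ra$, where $P_i=(z-\eta_i)^r$ and $P_l=1$ for $l\ne i$. Apply Theorem \ref{offdiag}.
\end{proof}

\subsection{Diagonal $p$-central elements}
\begin{Lemma}\label{diag}
Let $m_i(q)=\sum_am_{i,a}q^a\in\ZZ[q]$ for $i\in I$, and suppose that
\begin{equation}\label{condition}
\sum_{i}m_i(q)\,(q^{c_{ji}}-q^{-c_{ij}})=0\quad\text{in }\ZZ[q]/(q^p-1)\qquad\text{for all }j\in I.
\end{equation}
Then the coefficients of $\prod_{i,a}\xi_i(u+a)^{m_{i,a}}$ are central in $Y_\kk$.
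\end{Lemma}
\begin{proof}
Put $v=u^{-1}$. By \eqref{Y3}, conjugation by this series is $\prod_j\sigma_j^{P_j}$, where
\[
P_j=\prod_{i,a}g_{ij}(u+a-z)^{m_{i,a}}.
\]
Condition \eqref{condition} says that the linear factors of $P_j$ cancel modulo $p$. Apply Proposition \ref{auto}.
\end{proof}

Taking $m_i(q)=1+q+\dots+q^{p-1}$ for one index $i$ and zero for the others, we see that
\[
b_i(u):=\xi_i(u)\xi_i(u+1)\cdots\xi_i(u+p-1)
\]
has central coefficients in $Y_\kk$. Let $b_{i,r}$ be the coefficient of $u^{-(r+1)p}$. By \cite[Lemma 2.9]{BT18} (see also \cite[Section 4.2]{CH25}), which applies to any such series with commuting coefficients, $b_{i,r}$ has degree $rp$ and
\begin{equation}\label{grb}
\gr b_{i,r}=(K_{\alpha_i}t^r)^p-K_{\alpha_i}t^{rp}.
\end{equation}
We define the \emph{$p$-center} $Z_p(Y_\kk)$ to be the subalgebra generated by all the $x_{\beta,r}$ and $b_{i,r}$.

\subsection{Harish-Chandra elements}
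We next lift the central elements $K_\lambda t^r$ with $\lambda\in\fr$.

\begin{Proposition}\label{HC}
For each $\lambda\in\fr$ there is a solution of \eqref{condition} such that $\sum_im_i(1)\alpha_i\equiv\lambda\pmod p$.
\end{Proposition}
\begin{proof}
If $p\mid d_i$, then $\alpha_i\in\fr$, and $q^{c_{ji}}=q^{c_{ij}}=1$ for all $j$. So $m_i$ is unconstrained and the equation with index $i$ is empty. We may therefore delete these nodes. If $d>1$ and $p\ne d$, then $\fr=0$. In all other cases we are left with a connected simply laced diagram on which $d_i=1$.

Let $\zeta$ be a primitive complex $p$-th root of unity. The equations hold at $q=1$, so it suffices to solve them at $q=\zeta$. After division by $\zeta-1$ they read
\begin{equation}\label{coxeter}
m(\zeta)\,(C+\zeta^{-1}C^{\mathsf T})=0,\qquad C=(c_{ij}).
\end{equation}
The solutions form a direct summand of a free $\ZZ[\zeta]$-module. Since $C+C^{\mathsf T}$ is the Cartan matrix, this summand reduces modulo $\zeta-1$ to a subspace of $\fr$, of dimension equal to its rank. That rank is the multiplicity of $\zeta$ as an eigenvalue of $-C^{-1}C^{\mathsf T}$, which is the matrix of a Coxeter element \cite[Ch.~V, \S6, Exercise 3]{Bou}. The cases with $\fr\ne0$ are as follows.
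\[
\begin{array}{c|c|c|c}
\text{type}&p&\dim\fr&\text{characteristic polynomial}\\ \hline
A_{n-1}&p\mid n&1&(q^n-1)/(q-1)\\
D_n&2&1\ (n\text{ odd}),\ \ 2\ (n\text{ even})&(q^{n-1}+1)(q+1)\\
E_6&3&1&(q^2+q+1)(q^4-q^2+1)\\
E_7&2&1&(q+1)(q^6-q^3+1)
\end{array}
\]
In each case the multiplicity of $\zeta$ equals $\dim\fr$. So the solutions of \eqref{coxeter} map onto $\fr$.
\end{proof}

For $\lambda\in\fr$ fix such a solution, and write
\[
h_\lambda(u)=1+\sum_{r\ge0}h_{\lambda,r}u^{-r-1}:=\prod_{i,a}\xi_i(u+a)^{m_{i,a}} .
\]
By Lemma \ref{diag} the $h_{\lambda,r}$ are central in $Y_\kk$. For $\lambda\neq0$ we have
\begin{equation}\label{grh}
\gr h_{\lambda,r}=K_\lambda t^r .
\end{equation}
For example, in type $A_{n-1}$ with $p\mid n$ and the usual order on $I$, one can take $m_i(q)=1+q+\dots+q^{i-1}$.

\subsection{The center $Z(Y_\kk)$}
Choose a basis $\Lambda$ of $\fr$, and a subset $J\subseteq I$ such that $\Lambda\cup\{\alpha_j\}_{j\in J}$ is a basis of $Q/pQ$.

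\begin{Theorem}\label{main}
Let $\fg$ be of any type and let $p$ be any prime.
\begin{enumerate}
\item $Z(Y_\kk)$ is the polynomial algebra freely generated by
\begin{equation}\label{generators}
\{x_{\beta,r};\ \beta\in\Phi,\ r\ge0\}\cup\{b_{j,r};\ j\in J,\ r\ge0\}\cup\{h_{\lambda,r};\ \lambda\in\Lambda,\ r\ge0\}.
\end{equation}
\item $\gr Z(Y_\kk)=Z(U(\fa_\kk[t]))$.
\item $Y_\kk$ is free over its center. A basis is given by the ordered monomials, with exponents less than $p$, in the $\xi_{j,r}$ with $j\in J$ and the $e_{\beta,r},\tau(e_{\beta,r})$ with $\beta\in\Phi^+$, $p\nmid d_\beta$.
\item If $p\nmid d\cdot\det(a_{ij})$, then $Z(Y_\kk)=Z_p(Y_\kk)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The elements \eqref{generators} are central, and their leading terms are given by \eqref{grx}, \eqref{grb} and \eqref{grh}. By Theorem \ref{PBW} and \eqref{centera}, Lemma \ref{criterion} applies with $\fq=\fa_\kk$. This proves (1)--(3). In case (4) the set $\Lambda$ is empty.
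\end{proof}

\subsection{The centers of the extended Yangians}
Let $\fg=\mathfrak o_N$ with $N\ge5$, or $\fg=\mathfrak{sp}_N$ with $N\ge4$. For a $\ZZ[\frac12]$-algebra $R$, let $\mathrm X_R$ be the extended Yangian over $R$, defined by generators $t_{ij}^{(r)}$ and the RTT relation as in \cite{AMR06,JLM18}. Put $\kappa=N/2-1$ in the orthogonal case and $\kappa=N/2+1$ in the symplectic case. The residue of the RTT relation at $u-v=\kappa$ shows that $T(u-\kappa)T^t(u)$ is a scalar matrix $c(u)=1+\sum_{r\ge1}c^{(r)}u^{-r}$. The $c^{(r)}$ generate the \emph{Harish-Chandra center} $Z_{\rm HC}(\mathrm X_R)$.

\begin{Theorem}\label{extended}
Let $p$ be odd. Then $\mathrm X_\kk\cong Z_{\rm HC}(\mathrm X_\kk)\otimes Y_\kk$, and
\[
Z(\mathrm X_\kk)=Z_{\rm HC}(\mathrm X_\kk)\otimes Z_p(Y_\kk).
\]
This center is freely generated by the $c^{(r)}$, the $x_{\beta,r}$ $(\beta\in\Phi)$ and the $b_{i,r}$ $(i\in I)$.
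\end{Theorem}
\begin{proof}
Give $t_{ij}^{(r)}$ degree $r-1$. The leading terms of the RTT relation and of the equation for $c(u)$ give a surjection
\[
U(\fa_\cO[t])\otimes\cO[\zeta_1,\zeta_2,\dots]\to\gr\mathrm X_\cO,\qquad\zeta_r\mapsto\gr c^{(r)}.
\]
Over $\QQ$ the corresponding map is bijective and the $c^{(r)}$ are central \cite[Section 3]{AMR06}. Hence it is bijective over $\cO$, we have $\mathrm X_\cO\subseteq\mathrm X_\QQ$, and the $c^{(r)}$ are central in $\mathrm X_\cO$.

The main theorem of \cite{JLM18} embeds $Y_\QQ$ in $\mathrm X_\QQ$. It expresses the Drinfeld generators through the Gaussian generators by formulas with coefficients in $\ZZ[\frac12]$; in type $B$ our normalization differs from theirs by rescaling $u$ by $2$. So the Drinfeld generators lie in $\mathrm X_\cO$. Since $p$ is odd, their leading terms generate $\fa_\cO[t]$, and hence they generate $Y_\cO$. The multiplication map $\cO[c^{(1)},c^{(2)},\dots]\otimes Y_\cO\to\mathrm X_\cO$ is thus defined, and it is bijective on associated graded algebras. Reduce modulo $p$ and apply Theorem \ref{main}, noting that $\fr=0$.
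\end{proof}

For $\mathfrak o_N$ and $p>3$ this recovers the center found in \cite{CH25}.

\subsection{The centers of the shifted Yangians}
For $\mu=(\mu_i)\in\ZZ^I$, the shifted Yangian $Y_{\mu,\QQ}$ of \cite[Appendix B]{BFN19} and \cite{FKPRW18} has the same generators and relations as $Y_\QQ$, with one change. Relation \eqref{Y2} now says that $[e_{i,r},f_{j,s}]$ is $\delta_{ij}d_i$ times the coefficient of $u^{-r-s-1}$ in $u^{\mu_i}\xi_i(u)$. We will show that
\[
Y_{\mu,\cO}:=Y_\cO^-\otimes Y_\cO^0\otimes Y_\cO^+
\]
is an $\cO$-form of this algebra. We put $Y_{\mu,\kk}:=Y_{\mu,\cO}\otimes\kk$. Each element of \eqref{generators} lies in one of the three tensor factors, so it makes sense in $Y_{\mu,\kk}$.

\begin{Theorem}\label{shifted}
For every $\mu$, $Y_{\mu,\cO}$ is an $\cO$-form of $Y_{\mu,\QQ}$. The center of $Y_{\mu,\kk}$ is freely generated by the elements \eqref{generators}, and $Y_{\mu,\kk}$ is free over it.
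\end{Theorem}
\begin{proof}
Fix $M\ge0$ with $M\ge\mu_i$ for all $i$. Let $\sh$ be the endomorphism $e_{i,r}\mapsto e_{i,r+M}$ of $Y_\QQ^+$. On the weight space of weight $\gamma$, it is the coefficient of $v^{\hgt\gamma}$ in $\prod_l\sigma_l^{1+vz^M}$. So it preserves $Y_\cO^+$ and centrality modulo $p$. It sends $e_{\beta,r}$ to a lift of $X_\beta t^{r+M\hgt\beta}$.

Adjoin central indeterminates $\pi_i$ to $Y_\QQ$. Let $\cB_\QQ$ be the subalgebra generated by the $\sh(e_{i,r})$, the $\pi_if_{i,r}$ and the coefficients of $\Xi_i(u):=\pi_iu^M\xi_i(u)$. These elements satisfy the relations of a shifted Yangian, with $\Xi_i(u)$ in place of $u^{\mu_i}\xi_i(u)$. Let $\cB^0$ be the polynomial ring over $\cO$ on the coefficients of the $\Xi_i(u)$. By the relations, $\cB_\QQ$ is spanned by the images of the PBW monomials of $Y_\cO^-\otimes\cB^0\otimes Y_\cO^+$. By Theorem \ref{PBW}, these images are part of an $\cO$-basis of $Y_\cO[\pi]$. Hence
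\[
\cB:=\cB_\QQ\cap Y_\cO[\pi]\cong Y_\cO^-\otimes\cB^0\otimes Y_\cO^+,\qquad \cB\otimes\kk\subseteq Y_\kk[\pi].
\]

Let $\mathcal J\subseteq\cB^0$ be the ideal generated by the coefficients of $u^m$, $m\ge\mu_i$, in $\Xi_i(u)-u^{\mu_i}$, for all $i$. By \eqref{Y3} we have $\mathcal JY^\pm=Y^\pm\mathcal J$ in $\cB_\QQ$. So $Y_\cO^-\otimes\mathcal J\otimes Y_\cO^+$ is a two-sided ideal of $\cB$. The quotient is $Y_{\mu,\cO}$, with $\xi_i(u)$ the image of $u^{-\mu_i}\Xi_i(u)$. Over $\QQ$, the algebra $Y_{\mu,\QQ}$ maps onto this quotient. The map is bijective because, by its relations, $Y_{\mu,\QQ}$ is spanned by the image of $Y_\QQ^-\otimes Y_\QQ^0\otimes Y_\QQ^+$. This proves the first assertion.

The images of the $x_{\beta,r}$ in $\cB\otimes\kk$ are central in $Y_\kk[\pi]$, so the $x_{\beta,r}$ are central in $Y_{\mu,\kk}$. By \eqref{Y3}, the subalgebras $Y^0Y^\pm$ do not depend on $\mu$. So the $b_{j,r}$ and $h_{\lambda,r}$ are central as well.

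Filter $Y_{\mu,\kk}$ by $\NN^2$, ordered lexicographically. Give $e_{\beta,r}$ and $\tau(e_{\beta,r})$ degree $(\hgt\beta,r)$, and give $\xi_{i,r}$ degree $(0,r)$. Commutators between $Y^+$ and $Y^-$ lower the first component. So the associated graded algebra is $U(\fq[t])$, where $\fq$ is obtained from $\fa_\kk$ by declaring that positive root vectors commute with negative ones.

Suppose that $p\nmid d_\beta$. Then $X_\beta$ fails to commute with some $K_\lambda$, unless $p=2$ and $\beta$ is a short root in type $B_n$. In that case, if $n\ge2$, we have $[X_{\varepsilon_a},X_{\varepsilon_b}]=\pm X_{\varepsilon_a+\varepsilon_b}$ for $a\ne b$, and similarly for negative roots. Thus the center of $\fq$ is \eqref{centera}, except in type $A_1$ with $p=2$. Outside this case, Lemma \ref{criterion} finishes the proof.

In the remaining case drop the index $i$. All $\xi_r$ are central, and $x_{\alpha,r}=e_r^2$. Choose $n>|\mu|$, give $e_r$ and $f_r$ degree $r+n$, and give $\xi_r$ degree $r-\mu+2n$. The associated graded algebra is the enveloping algebra of the Lie algebra whose only nonzero brackets are $[e_r,f_s]=\xi_{r+s+\mu}$ for $r+s+\mu\ge0$. The proof of Lemma \ref{criterion} applies to it unchanged: bracketing with $e_s$ and $f_s$ for large $s$ shows that an invariant involves only even powers of the $e_r$ and $f_r$.
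\end{proof}

\appendix
\section{The Drinfeld presentation}\label{app}
\begin{Theorem}\label{presentation}
If $p>3$, then $Y_\kk$ is the $\kk$-algebra defined by \eqref{Y1}--\eqref{Y5} and their images under $\tau$. Equivalently, by \eqref{change}, it is defined by Drinfeld's usual relations.
\end{Theorem}
\begin{proof}
Let $L$ be the $Q$-graded Lie algebra over $\kk$ defined by the leading terms of these relations. The associated graded algebra of the presented algebra is a quotient of $U(L)$. By Theorem \ref{PBW}, it suffices to show that the natural surjection $L\to\fa_\kk[t]$ is injective.

In $L$ the bracket $[e_{i,r},e_{j,s}]$ depends only on $r+s$. In particular $[e_{i,r},e_{i,s}]=0$, so the Serre relations hold without symmetrization. As usual, $L$ is the sum of the three subalgebras generated by the $f_{i,r}$, by the $\xi_{i,r}$ and by the $e_{i,r}$. Hence no weight of $L$ has coefficients of both signs, $L_{n\alpha_i}=0$ for $n>1$, and the map is injective on $L_0$ and $L_{\alpha_i}$. By (W), it is enough to find for each $i$ an automorphism of $L$ which permutes the weight spaces according to $s_i$.

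Fix $i$ and put $\partial:=\ad E_i$. Let $\fs$ be the span of the $e_{i,r},f_{i,r},\xi_{i,r}$. Let $D$ be the span of $\fs$, all the $\xi_{j,r}$, and the elements $\partial^ne_{j,r}$ and $(\ad F_i)^nf_{j,r}$ with $j\ne i$ and $0\le n\le-a_{ij}$. The relations show that $[\fs,D]\subseteq D$ and $\partial^4D=0$. Moreover $D$ maps injectively to $\fa_\kk[t]$.

We claim that $\theta_a:=\sum_{n\le3}a^n\partial^n/n!$, applied to the generators, preserves the relations. Substitute it into a defining relation $\rho$, and write the result as $\sum_na^n\rho_n$. By the Leibniz rule $n!\rho_n=\partial^n\rho=0$, so $\rho_n=0$ for $n\le4$. If each monomial of $\rho$ contains at most one generator outside $\fs$, then all the $\rho_n$ lie in $D$. They vanish because they do so in $\fa_\kk[t]$.

For the other relations we bound the degree in $a$. For $j\ne i$, the degrees of $\theta_a$ on $e_j,f_j,\xi_j,e_i,f_i$ are at most $-a_{ij},0,1,0,2$ respectively. Since the Dynkin diagram is a tree, it follows that $\rho_n=0$ for $n>4$, except in type $G_2$ with $\alpha_i$ short. There the exceptional relations are those in $Y^+$ which are quadratic in the long generators $e_{j,r}$. Put
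\[
\phi_{m,m'}(r,s):=[\partial^me_{j,r},\partial^{m'}e_{j,s}].
\]
For $n\ge5$ the exceptional $\rho_n$ are combinations of $\phi_{2,3}$, $\phi_{3,2}$ and $\phi_{3,3}$. The Serre relation gives $\phi_{0,1}=0$. Hence
\[
0=[e_{i,1},\phi_{0,1}(r,s)]-\partial\phi_{0,1}(r,s+1)=\phi_{1,1}(r+1,s)-\phi_{1,1}(r,s+1).
\]
As $\phi_{1,1}$ is antisymmetric in $r$ and $s$, it is zero. Applying $\partial^3$ to $\phi_{1,1}$ and $\partial^4$ to $\phi_{0,1}$ gives
\[
3\phi_{2,3}+3\phi_{3,2}=0,\qquad 6\phi_{2,3}+4\phi_{3,2}=0.
\]
So $\phi_{2,3}=\phi_{3,2}=0$, and $\phi_{3,3}=\partial\phi_{2,3}=0$. This proves the claim.

For $a\in\kk$ the resulting endomorphism $\theta_a$ preserves $D$, and acts there as $\exp(a\ad E_i)$ does in $\fa_\kk[t]$. Since $D$ contains the generators, $\theta_a$ is an automorphism with inverse $\theta_{-a}$. The same construction applies to $F_i$. The product $\exp(\ad E_i)\exp(-\ad F_i)\exp(\ad E_i)$ acts on $D$ as $\dot s_i$, so it is the required automorphism.
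\end{proof}

\end{document}
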